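\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\hpl}{HP^*_{S^1,\mathrm{loc}}}
\newcommand{\hp}{HP^*_{S^1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Localization by winding numbers]{Localization for Periodic Symplectic Cohomology by Winding Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao \cite{Zhao} proved that the localized periodic symplectic cohomology of a Liouville domain $M$ is rationally isomorphic to $H^*(M)((u))$. We give a short proof which does not compute the contribution of any Reeb orbit. The trajectories that define the equivariant differential are counted a second time, with a winding number as weight. On each narrow action window of non-constant orbits, this count shows that multiplication by a positive integer is null-homotopic.
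\end{abstract}

\maketitle

\section{Introduction}

The symplectic cohomology of a Liouville domain $M$ is a Floer theory on the free loop space of the completion $\widehat M$, and the circle acts on this space by rotating loops. The associated equivariant theory was constructed by Viterbo \cite{Viterbo}, Seidel \cite{Seidel1} and Bourgeois--Oancea \cite{BO2}. It deforms the Floer differential of a Hamiltonian $H_t$ to a power series $\delta=\delta_0+u\delta_1+u^2\delta_2+\cdots$, in which $\delta_1$ is the BV operator.

For a circle action on a compact manifold, rational equivariant cohomology sees only the fixed points once $u$ is inverted. Goodwillie \cite{Goodwillie} showed that this fails for free loop spaces, and Jones and Petrack \cite{JP} found a modified theory in which it holds. Following a proposal of Seidel \cite[Remark 8.1]{Seidel1}, Zhao \cite{Zhao} defined a symplectic counterpart $\hpl(M)$ by first inverting $u$ and then taking the direct limit over Hamiltonians. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Zhao}.

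\begin{thm}[Zhao]\label{thm:main}
For every Liouville domain $(M,\theta)$, the map
\[
\iota_*\colon H^*(M)((u))\longrightarrow \hpl(M)
\]
induced by the constant loops becomes an isomorphism after tensoring with $\Q$. With rational coefficients, it is an isomorphism of $\Z/2$-graded $\Q((u))$-modules.
\end{thm}

\begin{rmk}
The two assertions are stated separately because $\Z((u))\otimes\Q$ is a proper subring of $\Q((u))$. We prove both. No assumption is made on $c_1(M)$ or on the contact form of $\partial M$.
\end{rmk}

The proof in \cite{Zhao} determines the equivariant differential near each Reeb orbit. It starts from the local model of \cite{CFHW}, finds all solutions of the BV equation, and computes their signs and those of the Floer trajectories by means of crossing forms and an orientation lemma from \cite{BO1}. The answer depends on whether the orbit is good or bad. Albers, Cieliebak and Frauenfelder \cite{ACF} obtained the theorem independently when $c_1(M)=0$. Later proofs also identify the local contributions first. C\^ot\'e and Kartal \cite{CK} treat complex oriented cohomology theories on stably framed manifolds, by showing that an orbit of multiplicity $k$ contributes a Thom spectrum over $S^1/(\Z/k)$. Ritter and \v Zivanovi\'c \cite{RZ} treat symplectic $\C^*$-manifolds, by applying Borel's theorem to a Morse--Bott--Floer spectral sequence. A sheaf-theoretic analogue is given in \cite[Theorem 4.37]{LZ}.

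We leave the local contributions undetermined. A Fourier coefficient gives a complex-valued function $\Phi$ on the loop space which has weight $-k\ne0$ under rotation and does not vanish on the non-constant orbits. It stays nonzero along every trajectory in a narrow action window, so such a trajectory has a winding number. If $h$ denotes the count of trajectories weighted by this number, then
\begin{equation}\label{eqn:intro}
\delta h+h\delta=k\,u\,(D+O(u)),
\end{equation}
where $D$ is a diagonal matrix with entries $\pm1$. Hence $k$ annihilates the periodic cohomology of the window. The argument needs no local model, Morse--Bott gluing, Conley--Zehnder index or sign computation, and no moduli spaces beyond those that define $\delta$ and the continuation maps. The only solutions we ever identify are stationary ones.

The ideas behind \eqref{eqn:intro} have precedents. In the classical localization theorem \cite{AB}, a nowhere vanishing equivariant function of weight $\pm k$ forces the Euler class $ku$ to vanish. The same vanishing is applied to the Thom spectra in \cite{CK}. Weighted counts of trajectories and Cartan homotopy formulas are the basis of Seidel's connections on equivariant Floer cohomology \cite{Seidel2}, and the angle $\rho$ of section \ref{sec:local} is the parallel transport considered there. Our estimates are Lyapunov function arguments in the style of Conley \cite{Conley}; compare \cite[Lemma 2.1]{CFHW}. What we add is the observation that a winding number produces the null-homotopy directly on the Floer complex.

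The paper is organized as follows. Section \ref{sec:def} recalls the definition of $\hpl(M)$ and lists the foundational facts that we use. In section \ref{sec:cx} we choose Hamiltonians, filter the complex by action, and show that $\Phi$ does not vanish along the relevant trajectories. Section \ref{sec:local} proves \eqref{eqn:intro} and Theorem \ref{thm:main}.

\subsection*{Standing Notations}
\ \\
$\bullet$ (Rotations) We put $S^1=\R/\Z$ and $\e(t)=\exp(2\pi\sqrt{-1}\,t)$. An element $\varphi\in S^1$ acts on loops by $(\varphi\cdot x)(t)=x(t-\varphi)$ and on $\C^{N+1}$ by multiplication by $\e(\varphi)$. Its representative in $[0,1)$ is written $\{\varphi\}$.\\
$\bullet$ (Coefficients) Complexes are $\Z/2$-graded and $u$ is even. For a finitely generated free abelian group $C$ we write $C((u))=C\otimes\Z((u))$. Coefficients in a commutative ring $\K$ are introduced by applying $\otimes_{\Z((u))}\K((u))$ at the cochain level.

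\section{Localized Periodic Symplectic Cohomology}\label{sec:def}

Let $\widehat M=M\cup([1,\infty)\times\partial M)$, with Liouville form $\theta=R\alpha$ on the cylindrical end, and let $\omega=d\theta$. The set $\mathscr S$ of periods of closed Reeb orbits of $\alpha$ is closed and nowhere dense. Fix $l>0$ with $\mathscr S\subset[l,\infty)$. As in \cite{Zhao}, our conventions are $i_{X_H}\omega=-dH$ and
\[
\A_H(x)=-\int_{S^1}x^*\theta+\int_{S^1}H_t(x(t))\,dt .
\]
The $L^2$-gradient of $\A_H$ for the metric $\omega(\cdot,J\cdot)$ is $J(\dot x-X_H(x))$.

\subsection{The equivariant differential}
We follow \cite[Sections 2.2, 2.3]{BO2} and \cite[Section 4]{Zhao}. Let $S^\infty=\bigcup_N S^{2N+1}$ carry the round metric and the function $\sum_j j|z_j|^2$. The critical circles are the orbits of the coordinate vectors $Z_0,Z_1,\dots$, and the gradient flow multiplies each coordinate by a positive number.

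A \emph{Floer datum} of slope $\tau\notin\mathscr S$ is a family $(H^z_t,J^z_t)$ of Hamiltonians and compatible almost complex structures, indexed by $(z,t)\in S^\infty\times S^1$, with the following properties.
\begin{enumerate}
\item[(D1)] It is invariant under $(z,t)\mapsto(\varphi\cdot z,t+\varphi)$ and under the shift $(z_0,z_1,\dots)\mapsto(0,z_0,z_1,\dots)$.
\item[(D2)] Near $Z_j$, on the slice $\{z_j>0\}$, it equals a fixed pair $(H_t,J_t)$. The $1$-periodic orbits of $H_t$ are nondegenerate; we call them \emph{generators}.
\item[(D3)] On some region $\{R\ge R_0\}$, we have $H^z_t=\tau R+\mathrm{const}$ and $dR\circ J^z_t=-\theta$.
\end{enumerate}
A \emph{trajectory of order $i$}, with output $x$ and input $y$, is a pair $\xi=(v,z)$ consisting of a negative gradient line $z\colon\R\to S^{2i+1}$ and a solution $v\colon\R\times S^1\to\widehat M$ of
\begin{equation}\label{eqn:floer}
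\partial_sv+J^{z(s)}_t\bigl(\partial_tv-X_{H^{z(s)}_t}(v)\bigr)=0,
\end{equation}
such that, writing $v(s)$ for the loop $v(s,\cdot)$,
\begin{equation}\label{eqn:limits}
\lim_{s\to-\infty}(v(s),z(s))=\varphi_-\cdot(x,Z_i),\qquad
\lim_{s\to+\infty}(v(s),z(s))=\varphi_+\cdot(y,Z_0)
\end{equation}
for some $\varphi_\pm\in S^1$. Let $\M_i(x,y)$ be the space of such trajectories modulo $\R\times S^1$, omitting the stationary ones when $i=0$. We use the following standard facts, which are part of the construction of the theory.
\begin{enumerate}
\item[(F1)] All trajectories lie in $\{R\le R_0\}$. Regularity is achieved, by induction on $i$, through arbitrarily small perturbations supported in that region. The datum may be left unchanged along a gradient line over which all solutions are already regular. For a regular datum, $\M_i(x,y)$ is a manifold of local dimension $\ind D_v+2i-1$, where $D_v$ is the linearization of \eqref{eqn:floer} in $v$. Its isolated points, called \emph{rigid}, are finite in number and carry signs $\sgn(\xi)=\pm1$.
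\item[(F2)] The one-dimensional part of $\M_i(x,y)$ has a compactification $\overline{\M}{}^1_i(x,y)$, which is a finite union of arcs and circles. Its boundary points are the pairs of rigid trajectories $(\xi,\xi')\in\M_a(x,x')\times\M_{i-a}(x',y)$. The product $\sgn(\xi)\sgn(\xi')$ takes opposite values at the two ends of each arc. Convergence in $\overline{\M}{}^1_i(x,y)$ implies uniform convergence of the paths $s\mapsto(v(s),z(s))$, up to rotation and reparametrization. Here a boundary point is represented by the concatenation of its two pieces, shifted and rotated to match.
\end{enumerate}
Let $C=CF^*(M,H_t)$ be the free abelian group on the generators, and set
\[
\delta_i(y)=\sum_x\ \sum_{\xi\in\M_i(x,y)\text{ rigid}}\sgn(\xi)\,x,\qquad \delta=\sum_{i\ge0}u^i\delta_i .
\]
By (F2), $\delta$ is a differential on $C((u))$.

\subsection{Continuation maps and constant loops}
\begin{enumerate}
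\item[(F3)] Consider a regular homotopy of data, parametrized by $s\in\R$, whose slope is nonincreasing in $s$. The solutions of the corresponding equation \eqref{eqn:floer} lie in $\{R\le R_0\}$, and counting them gives a cochain map $\kappa=\sum_i u^i\kappa_i$. Here $\kappa_0$ is the ordinary continuation map. The maps induced on cohomology are independent of the homotopy and compatible with composition.
\end{enumerate}
Thus the cohomology of $(C((u)),\delta)$ depends only on the slope. We denote it by $\hp(M,\tau)$, so that
\[
\hpl(M)=\varinjlim_\tau\hp(M,\tau).
\]
Fix $\tau_0\in(0,l)$. For a sufficiently small autonomous Morse Hamiltonian, the Floer complex is the Morse complex \cite[Theorem 7.3]{SZ}, and $\delta_i=0$ for $i\geq1$ when the datum is independent of $(z,t)$. This identifies $\hp(M,\tau_0)$ with $H^*(M)((u))$. The map $\iota_*$ is the canonical map from this group to the direct limit.

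\section{A Convenient Complex}\label{sec:cx}

Throughout this section we fix $\tau>\tau_0$ with $\tau\notin\mathscr S$. Put $c=-l/2$ and $W=M\cup\{R\le4\}$. Sublevel sets of $R$ are understood to contain $M$, and all loops are taken in $W$.

\subsection{Autonomous Hamiltonians and a Fourier coefficient}

\begin{lem}\label{lem:ham}
There are autonomous Hamiltonians $K_0\le K_1$, equal on $\{R\le2\}$ and linear of slopes $\tau_0$ and $\tau$ on $\{R\ge3\}$, with the following properties.
\begin{enumerate}
\item The $1$-periodic orbits of $K_0$ are the points of $M$, and they have action $0$.
\item The remaining $1$-periodic orbits of $K_1$ are non-constant, have action less than $c$, and are finite in number up to rotation.
\item For $r\in[0,1]$, the Hamiltonian $K_r=(1-r)K_0+rK_1$ has no $1$-periodic orbit of action $c$ in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth function $\chi$ with $\chi=0$ on $(-\infty,1]$, $\chi''>0$ on $(1,2)$ and $\chi'=1$ on $[2,\infty)$. Put $K_0=\tau_0\chi(R)$ and $K_1=K_0+(\tau-\tau_0)\chi(R-1)$, extended by zero over $M$. Each $K_r$ is a convex function $g(R)$ with $g(1)=0$. A non-constant orbit on the level $R$ traverses a Reeb orbit of period $g'(R)$, and its action is
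\[
g(R)-Rg'(R)\le-g'(R)\le-l.
\]
The non-constant orbits of $K_1$ lie in a compact shell $\Sigma\subset\{2<R<3\}$, on which $g''>0$. This proves the lemma if $\alpha$ is nondegenerate, since there are then finitely many Reeb orbits of period at most $\tau$.

In general, choose $f$ so that $f\alpha$ is nondegenerate and $f$ is $C^\infty$-close to $1$. Replace $K_1=g(R)$ by $g(R/f)$ on a fixed neighborhood of $\Sigma$, using a cutoff with compact support in $\{2<R<3\}$. By the Arzel\`a--Ascoli theorem, the orbits of the new Hamiltonians are $C^1$-close to orbits of the old ones. So (3) and the action bound in (2) persist, as does the inequality $K_0\le K_1$. The non-constant orbits of $K_1$ lie near $\Sigma$, and they now correspond to Reeb orbits of $f\alpha$.
\end{proof}

Choose one non-constant orbit $\gamma$ of $K_1$ from each rotation class. Let $k\ge1$ be a common multiple of their multiplicities. Since $K_1$ is autonomous, the images of these orbits are disjoint embedded circles. Hence there is a smooth function $\psi\colon\widehat M\to\C$ with $\psi(\gamma(t))=\e(kt)$ for each chosen $\gamma$. Define
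\[
\Phi(x)=\int_{S^1}\psi(x(t))\,\e(-kt)\,dt .
\]
Then
\begin{equation}\label{eqn:weight}
\Phi(\varphi\cdot x)=\e(-k\varphi)\,\Phi(x),
\end{equation}
and $|\Phi|=1$ on all non-constant orbits of $K_1$.

Fix a time-independent compatible almost complex structure $J$ satisfying (D3) with $R_0=4$, and use its metric for all norms. There is a constant $L>0$ with $|d\Phi(\eta)|\le L\|\eta\|_{L^2}$ for every vector field $\eta$ along a loop in $W$.

\subsection{Choice of Floer data}
Write $\A_r=\A_{K_r}$ and $G_r(x)=\|\dot x-X_{K_r}(x)\|_{L^2}=\|\nabla\A_r(x)\|_{L^2}$. Both functions are invariant under rotation.

\begin{lem}\label{lem:ps}
If $G_{r_n}(x_n)\to0$, then along a subsequence $r_n\to r$ and $x_n$ converges in $W^{1,2}$ to a $1$-periodic orbit of $K_r$.
\end{lem}

\begin{proof}
The derivatives $\dot x_n$ are bounded in $L^2$, so a subsequence of $x_n$ converges uniformly to a loop $x$. If also $r_n\to r$, then $\dot x_n\to X_{K_r}(x)$ in $L^2$.
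\end{proof}

The functions $\A_r$ and $\Phi$ are $W^{1,2}$-continuous. Lemmas \ref{lem:ham} and \ref{lem:ps} therefore allow us to choose, in this order:
\begin{enumerate}
\item[(a)] a number $\mu>0$ such that $G_1\ge\mu$ on the set $\{\A_1\le c,\ |\Phi|\le\frac12\}$;
\item[(b)] levels $c=c_0>c_1>\dots>c_m$ which are not critical values of $\A_1$, such that $c_{j-1}-c_j<\mu/(6L)$ and $c_m$ lies below all critical values;
\item[(c)] a number $\nu\in(0,\mu]$ such that $G_r\ge\nu$ on $\{\A_r=c\}$ for every $r$, and $G_1\ge\nu$ on $\{\A_1=c_j\}$ for every $j$;
\item[(d)] a number $\epsilon>0$ with $\epsilon(1+\nu)\le\nu/2$.
\end{enumerate}
Call a pair $(H',J')$ \emph{close to} $(K_r,J)$ if the two agree outside $W$, and if $|J'-J|<\epsilon$ and $|X_{H'}-X_{K_r}|<\epsilon/2$ everywhere.

For $r=0,1$, choose a regular Floer datum all of whose members are close to $(K_r,J)$, with underlying Hamiltonian $K_r+p_t$. Here $p_t$ is a small generic function supported in $W$, the same for both values of $r$. Such data exist on all of $S^\infty$. Indeed, they are extended from one sphere to the next by partitions of unity, and this can be done within a fixed convex neighborhood of $(K_r,J)$, taken in the usual chart for compatible almost complex structures. Since $(K_r,J)$ is autonomous, this neighborhood is unaffected by rotating $t$. For $r=1$ we require in addition that
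\begin{equation}\label{eqn:normal}
(H^z_t,J^z_t)=(H_t,J_t)\quad\text{for }z=(z_0,z_1,0,\dots)\text{ with }z_0,z_1\ge0 .
\end{equation}
This is consistent with (D1) and (D2), and it is permitted by (F1) because $(H_t,J_t)$ is regular. Denote the two Floer groups by $C_0$ and $C_1$.

Every generator of $C_r$ satisfies $G_r<\epsilon<\nu$. In particular, no generator of $C_1$ lies on a level $\A_1=c_j$. By Lemma \ref{lem:ps}, the generators are as close as we wish to orbits of $K_r$ once $p_t$ is small enough. We may thus assume that all generators of $C_1$ have $\A_1>c_m$, and that those with $\A_1>c$ lie in $\{R<2\}$ and are precisely the generators of $C_0$.

Finally, choose a nonincreasing function $r(s)$ equal to $1$ for $s\ll0$ and to $0$ for $s\gg0$. Join the two data by a regular homotopy which is close to $(K_{r(s)},J)$ for each $s$, and whose underlying Hamiltonian is $K_{r(s)}+p_t$. As usual, a generic choice of the underlying $J_{s,t}$ makes the non-stationary solutions of order $0$ regular, and the stationary ones have invertible linearization.

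\subsection{The action filtration}
Let $v$ belong to a trajectory for $C_1$, in which case we put $r(s)\equiv1$, or to a continuation trajectory. Set $A(s)=\A_{r(s)}(v(s))$ and $G(s)=G_{r(s)}(v(s))$. By \eqref{eqn:floer} and closeness,
\[
\|\partial_sv+\nabla\A_{r(s)}(v(s))\|_{L^2}\le\epsilon\,(1+G(s)).
\]
By (d), the right side is at most $G(s)/2$ whenever $G(s)\ge\nu$. Since $r'(s)(K_1-K_0)\le0$, we obtain
\begin{equation}\label{eqn:lyap}
G(s)\ge\nu\quad\Longrightarrow\quad A'(s)\le-\tfrac12G(s)^2\quad\text{and}\quad\|\partial_sv\|_{L^2}\le\tfrac32G(s).
\end{equation}
This estimate does not involve the order of the trajectory. One choice of perturbation therefore serves all the operations $\delta_i$ at once; compare \cite[Lemma 5.4]{Zhao}.

Let $F^j\subset C_1$ be spanned by the generators with $\A_1>c_j$, so that $F^m=C_1$. We call the interval $(c_j,c_{j-1})$, for $1\le j\le m$, the $j$-th \emph{window}.

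\begin{lem}\label{lem:filt}
Each $F^j((u))$ is a subcomplex of $C_1((u))$, and $\kappa$ maps $C_0((u))$ isomorphically onto $F^0((u))$.
\end{lem}

\begin{proof}
Along a trajectory for $C_1$, conditions (c) and \eqref{eqn:lyap} give $A'(s)<0$ whenever $A(s)=c_j$. So $A$ can cross the level $c_j$ only downwards. If the input lies above this level, then so does the output. This proves the first claim. The same argument at the level $c$, applied to continuation trajectories, shows that every $\kappa_i$ takes values in $F^0$.

The groups $C_0$ and $F^0$ have the same generators, and the functionals $\A_{K_0+p_t}$ and $\A_{K_1+p_t}$ agree on them. The homotopy $K_{r(s)}+p_t$ is nonincreasing in $s$. By the energy identity, a solution counted by $\kappa_0$ is either stationary or has an output of strictly greater action than its input. Hence $\kappa_0\colon C_0\to F^0$ is triangular with diagonal entries $\pm1$, and so $\kappa=\kappa_0+O(u)$ is invertible.
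\end{proof}

\begin{lem}\label{lem:nonzero}
If the input and output of a trajectory for $C_1$ lie in the same window, then $\Phi(v(s))\ne0$ for all $s\in[-\infty,\infty]$.
\end{lem}

\begin{proof}
As $A$ crosses the levels $c_j$ and $c_{j-1}$ only downwards, it stays in the window for all $s$. At both ends we have $G<\mu$, and hence $|\Phi|>\frac12$ by (a). If $\Phi(v(s_1))=0$, there is therefore an interval $[s_0,s_1]$ on which $|\Phi|\le\frac12$, with equality at $s_0$. On this interval $G\ge\mu$, so \eqref{eqn:lyap} gives $\|\partial_sv\|_{L^2}\le-3A'/\mu$. Then
\[
\frac12\le L\int_{s_0}^{s_1}\|\partial_sv\|_{L^2}\,ds\le\frac{3L}{\mu}\bigl(A(s_0)-A(s_1)\bigr)<\frac12
\]
by (b), which is a contradiction.
\end{proof}

\section{The Localization Theorem}\label{sec:local}

We prove the following statement at each finite slope. Theorem \ref{thm:main} will follow by passing to the limit.

\begin{thm}\label{thm:slope}
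Let $\tau>\tau_0$ with $\tau\notin\mathscr S$, and let $k$ and $m$ be as in section \ref{sec:cx}. For any commutative ring $\K$, the kernel and cokernel of the continuation map
\[
H^*(M;\K)((u))\longrightarrow\hp(M,\tau;\K)
\]
are annihilated by $k^m$.
\end{thm}

The main step concerns a single window.

\begin{prop}\label{prop:null}
Let $Q=F^j/F^{j-1}$ with $1\le j\le m$. Multiplication by $k$ on $Q((u))$ is null-homotopic by a $\Z((u))$-linear homotopy.
\end{prop}

Until the proposition is proved, all generators lie in the $j$-th window. A trajectory between two of them can break only at a third, because $A$ crosses the ends of the window only downwards. Thus (F2) holds within the window.

We attach two numbers to a trajectory $\xi=(v,z)$ with limits \eqref{eqn:limits}. The first is its \emph{angle}
\[
\rho(\xi)=\varphi_--\varphi_+\in S^1 .
\]
Since the gradient flow preserves the arguments of the coordinates, $\e(\rho(\xi))$ is the phase of $z_i(s)/z_0(s)$ for every $s$. In particular, $\rho=0$ in order $0$. For the second, choose for each generator $x$ a real number $\phi(x)$ such that $\Phi(x)$ has phase $\e(\phi(x))$. By Lemma \ref{lem:nonzero}, we can define the \emph{winding number}
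\[
\lambda(\xi)=\phi(x)-\phi(y)+\frac1{2\pi}\int_{-\infty}^{\infty}d\arg\Phi(v(s))\in\R .
\]
Both numbers are invariant under $\R\times S^1$. We extend them to broken trajectories $(\xi,\xi')$ by adding their values on the two pieces.

\begin{lem}\label{lem:lift}
The functions $\rho$ and $\lambda$ are continuous on $\overline{\M}{}^1_i(x,y)$. For every trajectory, broken or not, $\lambda\equiv k\rho\pmod\Z$.
\end{lem}

\begin{proof}
The sum of the values on $\xi$ and $\xi'$ is the value on the concatenated path, since the terms belonging to the middle generator cancel. The change of argument along a path in $\C\setminus\{0\}$ depends continuously on the path, so continuity follows from (F2). By \eqref{eqn:weight}, the path $\Phi(v(s))$ starts with phase $\e(\phi(x)-k\varphi_-)$ and ends with phase $\e(\phi(y)-k\varphi_+)$. Hence $\lambda\equiv k(\varphi_--\varphi_+)$.
\end{proof}

\begin{lem}\label{lem:fibre}
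No rigid trajectory of order $1$ has angle $0$. The set $\rho^{-1}(0)\subset\overline{\M}{}^1_1(x,y)$ is empty if $x\ne y$. If $x=y$, it consists of one interior point, at which $\rho$ is a local diffeomorphism.
\end{lem}

\begin{proof}
Use the action of $\R\times S^1$ to arrange $\varphi_+=0$ and $|z_0(0)|=|z_1(0)|$. The gradient line $z$ is then determined by $\rho$, and $\M_1(x,y)$ is the space of pairs $(\rho,v)$. For $\rho=0$ both coordinates of $z$ are positive. By \eqref{eqn:normal}, $v$ then solves the ordinary Floer equation of the regular pair $(H_t,J_t)$, and translates of $v$ are not identified.

If $v$ is not stationary, then $\partial_sv\in\ker D_v$ gives $\ind D_v\ge1$, so $\M_1(x,y)$ has dimension at least $2$ there. If $v$ is stationary, then $x=y$ and $D_v$ is invertible. By the implicit function theorem, $\M_1(x,x)$ is then one-dimensional near $v$, with coordinate $\rho$. Finally, a boundary point of $\overline{\M}{}^1_1(x,y)$ consists of rigid trajectories of orders $0$ and $1$, so its angle is nonzero.
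\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:null}]
By Lemma \ref{lem:lift}, the number $n(\xi)=\lambda(\xi)-k\{\rho(\xi)\}$ is an integer. Define a $\Z((u))$-linear map $h$ on $Q((u))$ by
\[
h(y)=\sum_{i\ge0}u^i\sum_x\ \sum_{\xi\in\M_i(x,y)\text{ rigid}}\sgn(\xi)\,n(\xi)\,x .
\]
The coefficient of $u^ix$ in $(\delta h+h\delta)(y)$ is
\begin{equation}\label{eqn:coef}
\sum_{(\xi,\xi')\in\partial\overline{\M}{}^1_i(x,y)}\sgn(\xi)\sgn(\xi')\bigl(n(\xi)+n(\xi')\bigr).
\end{equation}
Orient each arc of $\overline{\M}{}^1_i(x,y)$ towards the end at which the product of signs is $+1$, and orient the circles arbitrarily. On an arc, choose a continuous real lift $\tilde\rho$ of $\rho$. The function $\lambda-k\tilde\rho$ is continuous and integer-valued, hence constant. At an end $(\xi,\xi')$ we have
\[
n(\xi)+n(\xi')=(\lambda-k\tilde\rho)+kb,\qquad\text{where}\quad b=\tilde\rho-\{\rho(\xi)\}-\{\rho(\xi')\}\in\Z .
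\]
The constant cancels between the two ends, so the arc contributes $k(b_+-b_-)$ to \eqref{eqn:coef}. Here $b_+$ and $b_-$ are the values of $b$ at the final and initial ends. Therefore
\begin{equation}\label{eqn:cartan}
\delta h+h\delta=kU
\end{equation}
for an integral operator $U=U_0+uU_1+u^2U_2+\cdots$.

For $i=0$ we can take $\tilde\rho=0$, so $U_0=0$. For $i=1$, one of the two pieces at each end has angle $0$, so $b=\lfloor\tilde\rho\rfloor$. Thus $b_+-b_-$ is the signed number of points of $\rho^{-1}(0)$ on the arc. On a circle this signed number vanishes, because $k\rho$ has the real lift $\lambda$ and so $\rho$ has degree $0$. Hence the $(x,y)$ entry of $U_1$ is the signed count of $\rho^{-1}(0)$ in the whole of $\overline{\M}{}^1_1(x,y)$. By Lemma \ref{lem:fibre}, $U_1$ is diagonal with entries $\pm1$. It follows that $U=u(U_1+O(u))$ is invertible over $\Z((u))$.

The left side of \eqref{eqn:cartan} commutes with $\delta$, and $Q((u))$ is torsion-free. So $U$ commutes with $\delta$, and
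\[
\delta\,(hU^{-1})+(hU^{-1})\,\delta=k\cdot\mathrm{id}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
The isomorphism of Lemma \ref{lem:filt} and the homotopies of Proposition \ref{prop:null} are $\Z((u))$-linear, so they persist with coefficients in $\K$. The first identifies the continuation map with the map induced by the inclusion $F^0\subset C_1$. The quotient complex $(C_1/F^0)((u))$ has a filtration with $m$ graded pieces, and $k$ annihilates the cohomology of each. Hence $k^m$ annihilates the cohomology of the quotient. The theorem follows from the long exact sequence of the pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\K=\Z$ in Theorem \ref{thm:slope}. At each slope the continuation map becomes an isomorphism after tensoring with $\Q$. Tensor products commute with direct limits, so $\iota_*\otimes\Q$ is an isomorphism. For $\K=\Q$, the continuation map at each slope is already an isomorphism of $\Z/2$-graded $\Q((u))$-modules, and the same is then true of the direct limit.
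\end{proof}

\begin{rmk}
If $2c_1(M)=0$, then $\kappa$, $h$ and $U$ are homogeneous of degrees $0$, $1$ and $2$ for a $\Z$-grading with $|u|=2$. The same proof then gives the $\Z$-graded form of the theorem over $\Q[u,u^{-1}]$.
\end{rmk}

\begin{rmk}
Proposition \ref{prop:null} can be checked against the local computation in \cite[Proposition 6.2]{Zhao}, which we have not used. According to that computation, a good orbit of multiplicity $d$ contributes $(\Z/d)((u))$ to the periodic cohomology of its window. A bad orbit has even multiplicity and contributes $(\Z/2)((u))$. In both cases the group is annihilated by the multiplicity, and hence by $k$.
\end{rmk}

\end{document}
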